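\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\pr{\mathrm{P}}
\def\ex{\mathrm{E}}

\begin{document}

\title[Ranks in a random search tree]{On distances from the leaves in a random search tree: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of a vertex in a rooted tree is its distance to the nearest leaf below it. For the random binary search tree, B\'ona and Pittel proved that the rank of a random vertex converges together with its exponential moments of base $\rho<3/2$, that the ranks of several random vertices are asymptotically independent, and that the limiting tail has exponential upper and lower bounds. We give a short, self-contained proof of these statements, using telescoping sums and no generating functions. The proof also extends the range of $\rho$ to $\rho<4$, and improves the rate in the upper bound from $1/3$ to $1/4$.
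\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and definitions}
In many large random trees a typical vertex has few descendants, and so it lies close to a leaf. The theory of fringe subtrees, begun by Aldous \cite{aldous} and surveyed by Holmgren and Janson \cite{survey}, shows that the distance to such a leaf has a limiting distribution. Estimating the tail of that distribution and proving convergence of moments are separate problems. This paper treats them for binary search trees.

Let $\pi=\pi_1\cdots\pi_n$ be a permutation of $[n]=\{1,\dots,n\}$. Its {\em decreasing binary tree} has the largest entry at the root; the two branches are built by the same rule from the strings to the left and to the right of that entry, an empty string giving an empty branch. We identify a vertex with its {\em position} in $\pi$. For $\pi$ uniformly random we obtain the random binary search tree $T_n$. The sizes $(i,j)$ of its two branches are uniform on the $n$ nonnegative solutions of $i+j=n-1$, and given these sizes the branches are distributed as $T_i$ and $T_j$.

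A {\em subtree} consists of a vertex and all its descendants. The {\em rank} of a vertex is the least number of edges on a downward path from it to a leaf. We write $S_n$ for the rank of the root of $T_n$, and $R_n$ for the rank of a uniformly random vertex of $T_n$.

\subsection{Earlier results}
B\'ona \cite{bona} showed that the limits $c_k=\lim_{n\to\infty}\pr(R_n=k)$ exist and are rational. Devroye and Janson \cite{DJ} obtained these limits from Aldous's description of the random subtree. B\'ona and Pittel \cite{BP} then proved the convergence of exponential moments, the asymptotic independence, and the two tail bounds which are our subject. (Their work on the denominators of the $c_k$ is not revisited here.)

Their proof of moment convergence combines the generating function of the profile with a large deviation estimate for the number of leaves, obtained from a Riccati equation. Their upper tail bound goes through a Tauberian theorem, a sequence of second-order differential equations and a two-parameter family of integrals. Their lower bound uses the profile asymptotics of Mahmoud and Pittel \cite{MP}. We know of no other proof of these three results. Related questions have since been answered for plane increasing trees \cite{BP2}, for simply generated trees \cite{MS}, and, with paths that need not go downward, for recursive trees \cite{SKHK}.

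\subsection{Main results}
We prove Theorems 1.1 and 1.2 of \cite{BP} in the following stronger form.

\begin{theorem}\label{A}
{\bf (i)} The limits $c_k$ exist and $\sum_{k\ge0}c_k=1$. Let $R$ be a random variable with $\pr(R=k)=c_k$.

{\bf (ii)} If $0<\rho<4$, then $\ex[\rho^{R_n}]\to\ex[\rho^R]<\infty$. Moreover $R_n\to R$ in distribution and with all moments, and $c_k=O(q^k)$ for every $q>1/4$.

{\bf (iii)} For fixed $t$, the ranks $(R_n^{(1)},\dots,R_n^{(t)})$ of a uniformly random $t$-tuple of vertices converge in distribution to $t$ independent copies of $R$.
\end{theorem}

Put $Q_k=1-\sum_{j=0}^{k-1}c_j=\pr(R\ge k)$, and let $\alpha_0\approx0.373$ be the smaller positive solution of $\alpha+\alpha\log(2/\alpha)=1$.

\begin{theorem}\label{B}
For every $k\ge1$,
\[
\tfrac12\,e^{-k/\alpha_0}\le Q_k\le(2k+1)\,3^{-k}.
\]
\end{theorem}

\noindent{\bf Note.} We refer to the December 2014 version of \cite{BP}. There part (ii) has $\rho<3/2$, and the range ``$0<q<2/3$'' is a misprint for $q>2/3$. The upper bound there is $(2k+7/3)3^{-k}$; it is announced for $Q_k$ and proved for $Q_{k+1}$. Theorem \ref{B} implies both versions.

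\medskip
The idea is to compare $Q_{k+1}$ directly with $Q_k$. From a vertex of rank at least $k+1$, step down to its smaller nonempty branch. The root of this branch has rank at least $k$, so the branch has more than $k$ vertices. But a large subtree is rarely an only branch, and it is the smaller of two branches only about a quarter of the time. Hence $Q_{k+1}\le(1/4+o(1))Q_k$. No further estimate is needed for finite $n$: a vertex of rank $k+1$ has a child of rank $k$, and this gives $\pr(R_n=k+1)\le2c_k$ for all $n$.

Several ingredients are borrowed, although everything is proved below. Counting subtrees as intervals is Devroye's method \cite{dev91,dev02}, and formulas \eqref{mean} and \eqref{ck} are known \cite{aldous,DJ,HJ}. Parts (i) and (iii) can also be deduced from the fringe limit theorem, as stated in \cite{DJ}. Bounding the rank by a greedy path is due to B\'ona and Pittel, who discard a branch with probability proportional to its size, and our two weighted sums correspond to their integrals $I_{k,1}$ and $I_{k,2}$. For the lower bound we keep their reduction to large subtrees, and use an inductive form of the classical first moment bound for extreme depths; compare \cite{MP,dev86}.

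\section{Convergence of the rank of a random vertex}

The weights
\[
w_m=\frac{2}{(m+1)(m+2)}\quad(m\ge1),\qquad\text{for which}\quad\sum_{m\ge M}w_m=\frac2{M+1},
\]
form a probability distribution. The first lemma says that $R$ is the rank of the root of a random tree whose size has this distribution.

\begin{lemma}\label{mixture}
For every $k\ge0$ the limit $c_k$ exists, and
\begin{gather}
c_k=\sum_{m\ge1}w_m\pr(S_m=k),\label{ck}\\
\pr(R_n=k+1)\le2c_k\qquad(n\ge1).\label{dom}
\end{gather}
\end{lemma}

\begin{proof}
By the recursive construction, the subtrees of $T_n$ occupy exactly those intervals $I\subseteq[n]$ for which each entry adjacent to $I$ exceeds all the entries in $I$. If $|I|=m$, this event has probability $w_m$ when $I$ has two adjacent positions, and $1/(m+1)$ when it has one. The event is unaffected by permuting the entries within $I$, so given that it occurs, the subtree is distributed as $T_m$.

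For $m<n$ the expected number of subtrees of size $m$ is therefore $(n-m-1)w_m+2/(m+1)=(n+1)w_m$. So the expected number of {\em non-root} vertices of rank $k$ is
\begin{equation}\label{mean}
N_{n,k}=(n+1)\sum_{m=1}^{n-1}w_m\pr(S_m=k).
\end{equation}
As $\pr(R_n=k)$ is within $1/n$ of $N_{n,k}/n$, we get \eqref{ck}. Each vertex of rank $k+1$ has a child of rank $k$, and different vertices have different children. Hence $n\pr(R_n=k+1)\le N_{n,k}\le(n+1)c_k$, which gives \eqref{dom}.
\end{proof}

Summing \eqref{ck} over $k$ proves Theorem \ref{A}(i). Now let $p_{m,k}=\pr(S_m\ge k)$, with $p_{0,k}=0$. A path with $k$ edges has $k+1$ vertices, so $p_{m,k}=0$ for $m\le k$. Thus $Q_k=\sum_{m>k}w_mp_{m,k}$. We also introduce
\[
U_k=\sum_{m>k}v_mp_{m,k},\qquad v_m=\frac{2w_m}{m+3}=\frac4{(m+1)(m+2)(m+3)}.
\]

\begin{lemma}\label{step}
For every $k\ge0$,
\begin{equation}\label{Qstep}
Q_{k+1}\le a_kQ_k+U_k,\qquad a_k:=\frac{k+2}{2k+3}\cdot\frac{k+3}{2k+5}.
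\end{equation}
\end{lemma}

\begin{proof}
If the root has rank at least $k+1$, then it has a child, and each of its children has rank at least $k$. Imposing this only on the smaller nonempty branch (the left one in case of a tie), we obtain
\[
p_{m,k+1}\le\frac1m\Biggl(2p_{m-1,k}+\sum_{\substack{i+j=m-1\\ i,j\ge1}}p_{\min(i,j),k}\Biggr),\qquad m\ge1.
\]
Multiply by a weight $f_m\ge0$ and sum over $m$. In the inner sum, a given minimum $i$ arises from the left branch when $m\ge2i+1$, and from the right branch when $m\ge2i+2$. So, with $F(s)=\sum_{m\ge s}f_m/m$,
\begin{equation}\label{weighted}
\sum_{m\ge1}f_mp_{m,k+1}\le\sum_{i>k}\left[\frac{2f_{i+1}}{i+1}+F(2i+1)+F(2i+2)\right]p_{i,k}.
\end{equation}
For $f_m=w_m$ the series telescopes to $F(s)=1/(s(s+1))$, and the bracket equals
\[
v_i+\frac2{(2i+1)(2i+3)}=v_i+a_{i-1}w_i.
\]
Both factors of $a_k$ decrease with $k$, so $a_{i-1}\le a_k$ for $i>k$, and \eqref{Qstep} follows.
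\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
For $m>k$ we have $v_m\le2w_m/(k+4)$. Hence \eqref{Qstep} gives
\begin{equation}\label{ratio}
Q_{k+1}\le\Bigl(a_k+\frac2{k+4}\Bigr)Q_k=\Bigl(\frac14+o(1)\Bigr)Q_k,
\end{equation}
and $c_k\le Q_k=O(q^k)$ for every $q>1/4$. So $\sum_k\rho^kc_k<\infty$ for $0<\rho<4$. By \eqref{dom} and dominated convergence,
\[
\sum_{k\ge0}\rho^k\pr(R_n=k)\longrightarrow\sum_{k\ge0}\rho^kc_k.
\]
The same argument with $k^r$ in place of $\rho^k$ gives convergence of the $r$-th moment. Convergence in distribution is contained in part (i).
\end{proof}

Independence comes from counting several intervals at once.

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Fix ranks $\mathbf k=(k_1,\dots,k_t)$ and sizes $m_1,\dots,m_t$. There are $(1+o(1))n^t$ tuples of intervals $(I_1,\dots,I_t)$, with $|I_j|=m_j$, which remain disjoint and inside $[n]$ after each is extended by one position at both ends. For such a tuple, the events ``$I_j$ is occupied by a subtree whose root has rank $k_j$'' depend on the relative orders of disjoint sets of entries. They are therefore independent, and their probabilities are $w_{m_j}\pr(S_{m_j}=k_j)$.

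Let $P_n(\mathbf k)$ be the probability that the random $t$-tuple of vertices, chosen with or without repetition, has ranks $\mathbf k$. A subtree is determined by its root, so summing over $m_1,\dots,m_t\le M$ yields
\[
\liminf_{n\to\infty}P_n(\mathbf k)\ge\prod_{j=1}^t\sum_{m\le M}w_m\pr(S_m=k_j).
\]
Letting $M\to\infty$, we find $\liminf_nP_n(\mathbf k)\ge\prod_jc_{k_j}$. These lower bounds add up to $1$ over all $\mathbf k$. Fatou's lemma applied to $1-P_n(\mathbf k)=\sum_{\mathbf k'\ne\mathbf k}P_n(\mathbf k')$ now gives $\limsup_nP_n(\mathbf k)\le\prod_jc_{k_j}$.
\end{proof}

\section{The tail of the distribution $\{c_k\}$}

For large $k$, inequality \eqref{ratio} already gives more than the upper bound in Theorem \ref{B}. To have the stated constant for every $k$, we use \eqref{weighted} once more, this time to estimate $U_k$.

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
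Take $f_m=v_m$ in \eqref{weighted}. Then $F(s)=4/(3s(s+1)(s+2))$, and the bracket equals
\[
\frac{2v_i}{i+4}+\frac{4i+5}{3(i+1)(i+2)(2i+1)(2i+3)}=b_{i-1}v_i,
\]
where
\[
b_k:=\frac2{k+5}+\frac1{12}\cdot\frac{4k+9}{2k+3}\cdot\frac{k+4}{2k+5}.
\]
The three fractions that involve $k$ are decreasing, so $U_{k+1}\le b_kU_k$. Put $x_k=3^kQ_k$ and $y_k=3^{k+1}U_k$. Together with \eqref{Qstep}, we have
\[
x_{k+1}\le3a_kx_k+y_k,\qquad y_{k+1}\le3b_ky_k.
\]
Since $p_{m,1}=1$ for $m\ge2$, we start from $Q_1=\sum_{m\ge2}w_m=2/3$ and $U_1=\sum_{m\ge2}v_m=1/6$. Four steps, rounded upward, give
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
3a_k&36/35&20/21&10/11&126/143&56/65\\
3b_k&41/28&53/42&37/33&436/429&243/260\\ \hline
x_k\le&2&3.6&5.7&8&10.3\\
y_k\le&1.5&2.2&2.8&3.2&3.3
\end{array}
\]
Thus $x_k\le2k+1$ for $k\le5$. For $k\ge5$, monotonicity gives $3a_k<7/8$ and $3b_k<1$, whence $y_k\le3.3$. By induction,
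\[
x_{k+1}\le\tfrac78(2k+1)+3.3\le2k+1-\tfrac{11}8+3.3<2k+3.\qedhere
\]
\end{proof}

In the other direction, we show that the root of a large tree is unlikely to have small rank.

\begin{proof}[Proof of the lower bound in Theorem \ref{B}]
For $0<\alpha<1$ we claim that
\begin{equation}\label{first}
\pr(S_m\le k)\le(2/\alpha)^k\,m^{\alpha-1}\qquad(m\ge1,\ k\ge0).
\end{equation}
This is clear if $m=1$ or $k=0$. If $m\ge2$ and $S_m\le k+1$, then some child of the root has rank at most $k$. By the union bound and induction on $k$,
\[
\pr(S_m\le k+1)\le\frac2m\sum_{i=1}^{m-1}\pr(S_i\le k)\le\frac2m\Bigl(\frac2\alpha\Bigr)^k\int_0^m z^{\alpha-1}\,dz=\Bigl(\frac2\alpha\Bigr)^{k+1}m^{\alpha-1},
\]
which proves \eqref{first}.

Take $\alpha=\alpha_0<1/2$, so that $2/\alpha=e^{(1-\alpha)/\alpha}$. For $k\ge1$ and $m\ge M:=\lceil e^{k/\alpha}\rceil$, the bound \eqref{first} gives
\[
1-p_{m,k}=\pr(S_m\le k-1)\le\frac\alpha2\Bigl(\frac{e^{k/\alpha}}m\Bigr)^{1-\alpha}\le\frac14.
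\]
As $M+1\le3e^{k/\alpha}$, we conclude that
\[
Q_k\ge\frac34\sum_{m\ge M}w_m=\frac3{2(M+1)}\ge\frac12\,e^{-k/\alpha_0}.\qedhere
\]
\end{proof}

\noindent{\bf Remark.} By \eqref{ratio}, $(3/4-o(1))Q_k\le c_k\le Q_k$, so the tail estimates carry over to the individual terms. Every limit point of $k^{-1}\log(1/c_k)$ therefore lies in $[\log4,\,1/\alpha_0]$. B\'ona and Pittel conjectured that this sequence converges; we do not prove that here.

\end{document}
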